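# Anisotropy Threshold for Condensation and Exact Equation of State of Dilute Spin-Orbit Coupled Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anisotropy of the spin-orbit coupling is expected to restore the condensate that Rashba coupling destroys in an ideal gas. We determine how much anisotropy an interacting two-dimensional gas needs in the thermodynamic limit, without projecting onto the ring of minima and without a mean-field approximation. At low density $n$, the ground state is locally fully condensed in the two dispersion minima if and only if the anisotropy $\alpha$ is much larger than $n^{2/3}$. Throughout that regime we prove that the energy per particle is asymptotically $2\pi\sqrt\alpha\,n\,[1/\ln(\alpha^{3/2}/n)+1/\ln(\alpha^{1/2}/n)]$, for any short-range repulsion with a repulsive core. When $\alpha$ is a power of $n$, the difference between the two logarithms forces equal populations of the minima. Below the threshold, a finite fraction of the particles stays outside the condensate at arbitrarily low density.

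---

Spin-orbit coupling (SOC) can leave bosons without a preferred state in which to condense. In two dimensions, with $\hbar^2/2M=1$ and the spin-orbit momentum as the unit of momentum, the single-particle Hamiltonian is

$$h=p^2-2S+1=D^2+\alpha p_y^2,\qquad S=\sigma_xp_x+\lambda\sigma_yp_y,\qquad D=S-1. \tag{1}$$

Here $\lambda=\lambda_y/\lambda_x\in[0,1]$ is the ratio of the two coupling strengths, and $\alpha=1-\lambda^2$ measures the anisotropy. The lower branch is

$$\epsilon(\mathbf p)=(|\mathbf p|_\lambda-1)^2+\alpha p_y^2,\qquad |\mathbf p|_\lambda^2=p_x^2+\lambda^2p_y^2 .$$

For Rashba coupling, $\alpha=0$, it vanishes on a ring. For $\alpha>0$ it vanishes only in two valleys $\mathbf p=\pm\mathbf e_x$, whose spinors obey $\sigma_x\zeta_\pm=\pm\zeta_\pm$. The interacting gas is described by

$$H=\sum_ih_i+\sum_{i<j}V(\mathbf r_i-\mathbf r_j). \tag{2}$$

The fixed potential $V\ge0$ is an exchange-symmetric matrix in the two spins, bounded apart from a possible hard core. We assume that $V=0$ for $r>R_1$ and $V\ge v_0>0$ for $r<R_0$. This includes short-range repulsion with arbitrary positive intra- and inter-spin strengths $g_1,g_2,g_{12}$.

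Zhou and Cui [1] studied the problem after projecting onto the ring. They found a one-momentum condensate, a two-momentum fragmented condensate, or a superfragmented state. As in mean-field theory [2], the choice between one and two momenta at large particle number depends on $g_{12}/(g_1+g_2)$. They also found that an anisotropy exponentially small in the particle number restores a condensate. The projection, however, omits states off the ring, whose energies are arbitrarily small in a large system.

Other work has treated these states approximately. For $\alpha=0$, Gopalakrishnan, Lamacraft and Goldbart [3] used the renormalization of Ref. [4] to argue that antiparallel momenta interact more weakly than parallel ones. They predicted condensation at two opposite momenta with energy per particle of order $n^{4/3}$, the same as in the anisotropic crystal of Ref. [5]. A composite-fermion state was proposed instead in Ref. [6]. The $T$-matrix approximation has been applied to anisotropic SOC in three dimensions [7] and to excitons in a moat band [8]. Without SOC, Schick's law $4\pi n/|\ln n|$ [9] was proved by Lieb and Yngvason [10] and refined in Ref. [11]. Those proofs rely on a scalar quadratic dispersion.

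This leaves three questions about the Hamiltonian (2). (i) What is its equation of state as the Rashba point is approached? (ii) Does the gas occupy one valley or both? (iii) How much anisotropy does condensation require?

To state the answers, put $\mathcal N$ bosons in a square with Dirichlet walls. Let $e$ be the ground-state energy per particle in the thermodynamic limit at density $n$. Tile the plane by cells $B$ that hold $K$ particles on average, with sides $\ell$ along $x$ and $\ell'$ along $y$:

$$\ell'=\max(\sqrt\alpha\,\ell,\sqrt\ell),\qquad n\ell\ell'=K .$$

In each cell, $\hat P_\pm$ projects onto $|B|^{-1/2}e^{\pm ix}\zeta_\pm$, and $\hat Q=1-\hat P_+-\hat P_-$. The corresponding particle numbers are $N_\pm$ and $N_Q$. The local condensate fraction and the valley imbalance are

$$f_K=\frac1{\mathcal N}\sum_B\langle N_++N_-\rangle,\qquad I_K=\frac1{\mathcal N}\sum_B\big\langle|N_+-N_-|\big\rangle .$$

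They are evaluated as limit points along any sequence of states whose energy per particle tends to $e$. Finally, define

$$L_1=\ln(\alpha^{3/2}/n),\qquad L_2=\ln(\alpha^{1/2}/n). \tag{3}$$

We prove the following.

**(I) Equation of state.** As $\alpha/n^{2/3}\to\infty$, uniformly in $\alpha\in(0,1]$,

$$e=(1+o(1))\;2\pi\sqrt\alpha\,n\left(\frac1{L_1}+\frac1{L_2}\right). \tag{4}$$

**(II) Condensation in both valleys.** In the same limit, $f_K\to1$ for every fixed $K\ge1$. If also $\alpha\le n^a$ for some $a>0$, then $\limsup I_K\le15/(a\sqrt K)$.

**(III) Sharpness of the threshold.** For every $C_0$ and $K\ge4$ there is $d_0>0$ such that $f_K\le1-d_0$ whenever $0\le\alpha\le C_0n^{2/3}$ and $n$ is small enough. For $\alpha=0$ this holds for every choice of the $x$ axis.

At $\alpha=1$, Eq. (4) reduces to Schick's law. For $\alpha=n^a$ with $0\le a<2/3$ it reads

$$e\simeq\frac{16\pi(1-a)}{(2-a)(2-3a)}\,\frac{n^{1+a/2}}{|\ln n|}.$$

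We begin with two particles. In a cell, $h$ is replaced by the form

$$k_B(\psi)=\int_B\left(|D\psi|^2+\alpha|\partial_y\psi|^2\right),$$

with no boundary condition. These forms add up exactly to $h$ over any tiling. Dropping the repulsion between cells therefore gives $H\ge\sum_BH_B$, where $H_B$ consists of $k_B$ and $V$ for the particles in $B$.

Above the threshold, $\ell'=\sqrt\alpha\,\ell$ and $\alpha\ell\to\infty$. The numbers $2\ln(\alpha\ell)$ and $2\ln(\sqrt\alpha\,\ell)$ differ from $L_1$ and $L_2$ only by $\ln K$, and we use the same symbols for them in the lower bound. The Supplementary material proves the gap estimate

$$k_B\ge c\,\ell^{-2}\,\hat Q\qquad(\alpha\ell\ge1), \tag{5}$$

with an absolute constant $c>0$. It also proves that, for two particles and without using exchange symmetry,

$$H_B\ge\frac{8\pi}{\ell^2}\sum_{s,s'=\pm}t_{ss'}\,\hat P_s\otimes\hat P_{s'},\qquad t_{ss'}=\frac1{L_{ss'}}-o\!\left(\frac1{L_1}\right). \tag{6}$$

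Here $L_{ss'}=L_1$ if $s=s'$, and $L_{ss'}=L_2$ otherwise.

The two logarithms reflect the kinematic distinction of Refs. [3,4]. Two particles from the same valley cannot both move along the ring while conserving momentum, so their logarithm ends at energy $\alpha^2$. Two particles from opposite valleys can, and their logarithm extends to energy $\alpha$.

We next pass to $N$ particles in a cell. We follow the cell method of Ref. [10], with Eq. (6) in place of Dyson's lemma. As in Ref. [12], a small part of the kinetic energy is kept to control the depletion. Put $\kappa=L_1/L_2\le1$ and $\Delta=N_+-N_-$. We claim that for fixed $A\ge1$ and $N_{\max}$, all $N\le N_{\max}$, and $\alpha\ell$ large enough,

$$\ell^2L_1H_B\ge2\pi(1+\kappa)N^2-4\pi N-1+2\pi(1-\kappa)\Delta^2+AN_Q. \tag{7}$$

To see this, divide $B$ into $\nu^2$ similar subcells $B'$, and set aside a fraction $\delta$ of the kinetic energy. Apply Eq. (6) in subcells that contain exactly two particles, and use positivity in the others. With Eq. (5) this gives $H_B\ge c\delta\ell^{-2}N_Q+(1-\delta)\mathcal W$, where

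$$\mathcal W=\frac{8\pi\nu^2}{\ell^2}\sum_{B'}\sum_{i<j}\sum_{s,s'}t_{ss'}\,\hat P^{B'}_{s,i}\hat P^{B'}_{s',j}\prod_{l\ne i,j}\big(1-1_{B'}(\mathbf r_l)\big).$$

Let $\mathcal P$ project onto $N_Q=0$. Since $\ell^2L_1\|\mathcal W\|\le C(N_{\max},\nu)$, the Cauchy–Schwarz inequality gives

$$\ell^2L_1\mathcal W\ge\ell^2L_1\mathcal P\mathcal W\mathcal P-CL_1^{-1/2}-CL_1^{1/2}N_Q .$$

On the two valley orbitals, $\hat P_s^{B'}$ compresses to $\nu^{-2}\hat P_s$ and $1_{B'}$ compresses to $\nu^{-2}$. Hence

$$\ell^2L_1\mathcal P\mathcal W\mathcal P=(1-\nu^{-2})^{N-2}\big[2\pi(1+\kappa)N^2+2\pi(1-\kappa)\Delta^2-4\pi N+o(1)\big]\mathcal P .$$

Choose $\delta$ small and $\nu$ large. The gap term $c\delta L_1N_Q$ then dominates everything else on the range of $1-\mathcal P$ as $L_1\to\infty$, and Eq. (7) follows.

Now take $N_{\max}=\lceil8K+A+8\rceil$. For every $N$,

$$\ell^2L_1H_B\ge2\pi(1+\kappa)(2KN-K^2)-4\pi N-2K+AN_Q+(1-\kappa)\sqrt K\,|\Delta| . \tag{8}$$

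For $N\le N_{\max}$ this follows from $N^2\ge2KN-K^2$ and $2\pi\Delta^2\ge\sqrt K|\Delta|-K$. For larger $N$, form groups of $N_{\max}$ particles and drop the repulsion between groups. Equation (7) then bounds the left side below by $[\pi(1+\kappa)N_{\max}-2\pi-1]N$. This exceeds $[4\pi(1+\kappa)K+A+\sqrt K]N$, which bounds the right side above.

We sum Eq. (8) over the $(1+o(1))\mathcal N/K$ cells that meet the container and use $\ell^2=K/(\sqrt\alpha\,n)$:

$$\frac{KL_1e}{\sqrt\alpha\,n}\ge2\pi(1+\kappa)K-15+A(1-f_K)+(1-\kappa)\sqrt K\,I_K . \tag{9}$$

Since $K$ is arbitrary, this is the lower bound in Eq. (4). The matching upper bound comes from a correlated stripe state constructed in the Supplementary material. Inserting it in Eq. (9) gives

$$A(1-f_K)+(1-\kappa)\sqrt K\,I_K\le15+o(1).$$

As $A$ is arbitrary, $f_K\to1$. If $\alpha\le n^a$, then $1-\kappa=\ln(1/\alpha)/L_2\ge a-o(1)$. This proves (I) and (II). The valley balance holds for every ratio $g_{12}/(g_1+g_2)$, in contrast to the criterion of Refs. [1,2].

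We finally turn to weak anisotropy, $\alpha\le C_0n^{2/3}$. Here $\ell$ is of order $n^{-2/3}$ and $\ell'$ is of order $\sqrt\ell$, with constants depending on $C_0$ and $K$. The Supplementary material shows that $\ell^2e\le C_1$, using the crystal of Ref. [5]. It also shows that, for two particles and $1\le A\le\ell^2$,

$$\ell^2H_B+A(\hat Q_1+\hat Q_2)\ge cA^{1/4}\big(\hat P_+\otimes\hat P_++\hat P_-\otimes\hat P_-\big), \tag{10}$$

with $c>0$ independent of $A$. Sum this over all pairs in a cell with $N\ge2$ and divide by $N-1$:

$$\ell^2H_B+AN_Q\ge cA^{1/4}\,\frac{N_+(N_+-1)+N_-(N_--1)}{2N}\ge\frac c4A^{1/4}(N-2N_Q-2).$$

The final bound is trivially true for $N\le1$. Summing over cells with $K\ge4$ gives

$$C_1+A(1-f_K)\ge\frac c4A^{1/4}\Big[\frac12-2(1-f_K)\Big].$$

Fix $A$ with $cA^{1/4}\ge32C_1$. Then $1-f_K\ge\min(1/8,\,C_1/A)$. At $\alpha=0$, a joint rotation of space and spin preserves $h$ and the assumptions on $V$, so the axis is arbitrary. This proves (III).

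In the thermodynamic limit, the anisotropy that revives a complete local condensate is thus $\alpha^*\sim n^{2/3}$, rather than exponentially small in the particle number. A plane wave over the whole system is a superposition of the cell orbitals. Result (III) therefore also excludes complete condensation of dilute Rashba bosons at one momentum on the ring or at two opposite ones.

Some questions remain open. Result (II) concerns cells with an arbitrary but fixed number of particles. It does not establish infinite-range order, and it does not distinguish a stripe from a fragmented condensate. Result (III) does not decide whether a partial condensate survives below the threshold.

## Supplementary material

We prove Eqs. (5) and (6), the upper bound in Eq. (4), and the two estimates used for weak anisotropy. A tilde denotes a Fourier transform. Constants in $\lesssim$ may depend on $V$ and on fixed profiles and parameters, but not on $\alpha$ or $\ell$. For a pair, $\mathbf Z$ and $\mathbf P$ are the center of mass and total momentum, and $\mathbf r=(x,y)$ and $\mathbf q$ are the relative position and momentum.

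**Gap in a cell**

Let $\ell'=\sqrt\alpha\,\ell$ with $\alpha\ell\ge1$. Write $k=k_B(\psi)$ and $D_0=\sigma_xp_x-1$. Take a smooth probability density $\omega(y)$, scaled to the width of the cell and compactly supported in it. Put

$$u(x)=\int\omega\psi\,dy,\qquad v(x)=\int\omega'\psi\,dy .$$

All norms are taken in $L^2(B)$. Since $\|\partial_y\psi\|\le\sqrt{k/\alpha}$,

$$\|\psi-u\|\lesssim\ell\sqrt k,\qquad\|v\|\lesssim\sqrt{k/\alpha}\le\ell\sqrt k .$$

Also $D_0v=\int\omega'(D\psi-\lambda\sigma_yp_y\psi)\,dy$, so $\|D_0v\|\lesssim\sqrt k/(\alpha\ell)\le\sqrt k$.

Now use $\int\omega D\psi\,dy=D_0u+i\lambda\sigma_yv$ and $D_0\sigma_y+\sigma_yD_0=-2\sigma_y$. These give

$$D_0\Big(u-\frac{i\lambda}2\sigma_yv\Big)=\int\omega D\psi\,dy+\frac{i\lambda}2\sigma_yD_0v ,$$

whose norm is $\lesssim\sqrt k$. Because $D_0=e^{i\sigma_xx}\sigma_xp_xe^{-i\sigma_xx}$, the one-dimensional Poincaré inequality places $u-i\lambda\sigma_yv/2$ within $C\ell\sqrt k$ of the span of $e^{\pm ix}\zeta_\pm$. The same is then true of $\psi$, which proves Eq. (5).

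**Two-body bound**

Let $\Psi$ be a two-particle function in the cell, with $E=\langle\Psi,H_B\Psi\rangle$. Write $\Psi=\Psi_0+\Psi'$, where

$$\Psi_0=|B|^{-1}\sum_{s,s'}c_{ss'}\,e^{isx_1+is'x_2}\,\zeta_s\otimes\zeta_{s'}$$

is its projection onto the valley orbitals. Normalize $\sum|c_{ss'}|^2=1$. We may assume $E\le8\pi/(\ell^2L_1)$, since otherwise Eq. (6) already holds. Then Eq. (5) gives $\|\Psi'\|^2\lesssim1/L_1$.

*Localization.* Fix $\eta>0$. Let $\chi=\chi_0(x/\ell,y/\ell')$ be smooth and compactly supported in $B$, with $0\le\chi_0\le1$ and $\int\chi_0^4\ge1-\eta$. Choose $J$ so that the Fourier transform of $\chi_0^2$ has $L^2$ weight at least $1-2\eta$ in $[-J,J]^2$. Put $\mu=16J^2/\ell^2$.

Multiplication by $\chi$ alone would cost $1/\ell'^2$, which is too much. We use instead the matrix $X=\chi+\frac12[S,\chi]$. It satisfies $X=\chi+O(1/\ell')$ and

$$DX=\big(\chi-\tfrac12[S,\chi]\big)D+\tfrac12[S^2,\chi].$$

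The last term contains only derivatives of $\chi$ times $\psi$ or $\nabla\psi$. Using $\|\partial_x\psi\|\le\|\psi\|+2\sqrt{k/\alpha}$, we obtain

$$\langle X\psi,hX\psi\rangle^{1/2}\le\Big(1+\frac C{\alpha\ell}\Big)\sqrt k+\frac C\ell\|\psi\|, \tag{11}$$

where $k$ and $\|\psi\|$ are computed on the support of $\chi$.

To make the last term small, we subtract a local average. Let $\rho_0$ be a smooth, even, positive-definite probability density, scaled to a box $\beta\ell\times\beta\ell'$ with $\beta$ small. Set

$$\rho=\frac{2\cos x\;\rho_0}{1+\tilde\rho_0(2\mathbf e_x)} .$$

Then $\tilde\rho(\pm\mathbf e_x)=1$, $|1-\tilde\rho|\le1$, $\|\rho\|_1\le2$ and $\|\rho\|_2\lesssim\beta^{-1}|B|^{-1/2}$. With the convolution acting on particle 1, define

$$\Xi=\Psi-\rho*\Psi=\Psi-\Psi_0-\rho*\Psi',\qquad\Phi=X_1X_2\,\Xi .$$

Convolution commutes with $D_j$ and $\partial_{y_j}$. Hence the kinetic form of $\Xi$, on the support of the cutoffs, is at most $E$.

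The operator $1-\rho*$ annihilates $e^{\pm ix}\zeta_\pm$. Applying Eq. (5) on boxes of size comparable to $\beta\ell\times\beta\ell'$, with bounded overlap, therefore gives $\|\Xi\|\lesssim\beta\ell\sqrt E$ on that support.

Fix $\beta$ small. For large $\alpha\ell$, Eq. (11) and $h\ge\epsilon(\mathbf p)$ give

$$\sum_{s,s'}\big\langle\Phi_{ss'},[\epsilon(\mathbf p_1)+\epsilon(\mathbf p_2)+\mu]\Phi_{ss'}\big\rangle\le(1+\eta)E, \tag{12}$$

where $\Phi_{ss'}$ is the component of $\Phi$ along $\zeta_s\otimes\zeta_{s'}$.

*The value of $\Phi$ in the core.* For each $(s,s')$ take a smooth function $m$ supported in $r<R_0$, and write $\check m(\mathbf q)=\int m\,e^{i\mathbf q\cdot\mathbf r}d^2r$. We require $\check m(0)=1$ if $s=s'$. If $s\ne s'$, we require $\check m(s\mathbf e_x)=1$ and $\check m(-s\mathbf e_x)=0$. Define

$$T_{ss'}(\mathbf Z)=\int m(\mathbf r)\,\Phi_{ss'}(\mathbf Z+\mathbf r/2,\mathbf Z-\mathbf r/2)\,d^2r .$$

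The three terms in $\Xi$ contribute as follows.

- The term $\Psi$ has $L^2(d^2Z)$ norm $\lesssim\langle V\rangle^{1/2}\le\sqrt E=o(|B|^{-1/2})$.
- The term $\rho*\Psi'$ has norm $\lesssim\|\rho\|_2\|\Psi'\|=o(|B|^{-1/2})$.
- The term $-\Psi_0$ gives $-c_{ss'}|B|^{-1}\chi(\mathbf Z)^2e^{i(s+s')Z_x}$, up to an error of norm $o(|B|^{-1/2})$.

Let $\Omega_{ss'}$ be the window $|P_x-s-s'|\le J/\ell$, $|P_y|\le J/\ell'$. It follows that

$$\int_{\Omega_{ss'}}|\tilde T_{ss'}|^2\frac{d^2P}{(2\pi)^2}\ge\frac{(1-2\eta)|c_{ss'}|^2-o(1)}{|B|}. \tag{13}$$

By the Cauchy–Schwarz inequality in $\mathbf q$, the left side is at most the $(s,s')$ term of Eq. (12) times the supremum over the window of

$$\Pi(\mathbf P)=\int\frac{|\check m(\mathbf q)|^2}{\epsilon(\mathbf P/2+\mathbf q)+\epsilon(\mathbf P/2-\mathbf q)+\mu}\,\frac{d^2q}{(2\pi)^2}.$$

We show below that, uniformly in the window,

$$\Pi\le(1+o(1))\frac{L_{ss'}}{8\pi\sqrt\alpha}. \tag{14}$$

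Since $\sqrt\alpha/|B|=\ell^{-2}$ and $\eta$ is arbitrary, Eqs. (12)–(14) prove Eq. (6).

*Opposite valleys.* Here $\mathbf P\to0$. We use $1/(a+b)\le1/(4a)+1/(4b)$. This bounds $\Pi$ by two integrals of the form

$$\frac14\int\frac{|\check m(\mathbf p\mp\mathbf P/2)|^2}{\epsilon(\mathbf p)+\mu/2}\,\frac{d^2p}{(2\pi)^2}.$$

Fix a small $\tau$. Outside the discs of radius $\tau$ around the valleys, $\epsilon\ge c_\tau[(|\mathbf p|_\lambda-1)^2+\alpha]$. This region contributes $O_\tau(\alpha^{-1/2})$, as one sees directly for $\alpha\ge1/2$ and in polar coordinates otherwise.

In each disc, the variables $\xi=|\mathbf p|_\lambda-1$ and $p_y$ have Jacobian $1+O(\tau)$, and

$$\int_{|p_y|\le\tau}\frac{d\xi\,dp_y}{\xi^2+\alpha p_y^2+\mu/2}\le\frac\pi{\sqrt\alpha}\Big(\ln\frac\alpha\mu+C\Big)=\frac\pi{\sqrt\alpha}\big(L_2+O(1)\big).$$

The numerator is $1+O(\tau)+o(1)$ in one disc and $O(\tau)+o(1)$ in the other. Letting $\tau\to0$ last gives Eq. (14).

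*Equal valleys.* Put $d=|\mathbf P/2|_\lambda^2-1$ and $\xi=(P_xq_x+\lambda^2P_yq_y)/2$. In the window $|d|\le2J/\ell$, because $\ell'^{-2}=o(1/\ell)$. For $\mathbf p_{1,2}=\mathbf P/2\pm\mathbf q$,

$$\sum_{j=1,2}\tfrac14\big(|\mathbf p_j|_\lambda^2-1\big)^2=2\xi^2+\tfrac12\big(d+|\mathbf q|_\lambda^2\big)^2\ge2\xi^2+\tfrac14|\mathbf q|_\lambda^4-\tfrac12d^2 .$$

By our choice of $\mu$, the denominator of $\Pi$ is therefore at least

$$\gamma\big(2\xi^2+\tfrac14|\mathbf q|_\lambda^4\big)+2\alpha q_y^2+\frac\mu2,\qquad\gamma=\frac4{(1+\max_j|\mathbf p_j|_\lambda)^2}\le4 .$$

Since $|\mathbf q|_\lambda^2+\alpha q_y^2=q^2$, this is at least $c_\tau$ for $q>\tau$. That region contributes $O_\tau(1)$.

For $q\le\tau$, the quantities $\gamma$, $|\partial\xi/\partial q_x|$ and $|\check m|$ are all $1+O(\tau)+o(1)$. Integration over $\xi$ leaves

$$\frac1{4\pi}\int_{|q_y|\le\tau}\frac{dq_y}{\sqrt{4\alpha q_y^2+\lambda^4q_y^4/2+\mu}} .$$

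The range $|q_y|\le\sqrt\alpha$ gives at most $[\ln(\alpha^2/\mu)+C]/(8\pi\sqrt\alpha)$. In the remaining range the square root is $\gtrsim q_y^2$, and the contribution is $O(\alpha^{-1/2})$. As $\ln(\alpha^2/\mu)=L_1+O(1)$, Eq. (14) follows.

**Trial state**

In this part $L_1$ and $L_2$ are given by Eq. (3). Fix $0<\eta<1/4$. We put $N=\lceil L_1^2\rceil$ particles in each cell $\ell\times\sqrt\alpha\,\ell$ of area $(1-\eta)N/n$. The cell states are supported more than $R_1$ from the cell boundaries, so their energies add.

There are enough cells to hold all the particles, and removing particles cannot raise the ground-state energy. It therefore suffices to bound the energy per particle in one cell. Set

$$b=\frac\ell{N^6},\qquad\delta_0=\frac{N^4}{\alpha b},\qquad|\mathbf r|_\alpha^2=x^2+\frac{y^2}\alpha .$$

Since $\alpha\ell\gtrsim e^{L_1/2}$, the number $\delta_0$ is smaller than any power of $1/N$.

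*Reduction to scalar functions.* For scalar functions $F_{\mathbf s}$ with $\mathbf s\in\{\pm\}^N$, take

$$\Psi=\prod_j\frac{1+S_j}2\;\sum_{\mathbf s}2^{-N/2}F_{\mathbf s}\bigotimes_je^{is_jx_j}\zeta_{s_j}. \tag{15}$$

The prefactor is a differential operator, so it does not enlarge supports. Conjugation by $e^{i\sigma_xx}$ turns $D(1+S)/2=(S^2-1)/2$ into $\sigma_xp_x+|\mathbf p|_\lambda^2/2$.

The same conjugation turns $(1+S)/2$ into $1+\mathcal R/2$, where $\|\mathcal Rf\|^2\le2\|\nabla f\|^2$. Hence $(1+\mathcal R/2)^2\le(1+N^{-2})(1+N^2p^2)$. Taking tensor products of this inequality, we find

$$\sum_i\langle\Psi,h_i\Psi\rangle\le(1+N^{-2})^N\,2^{-N}\sum_{\mathbf s,i}\big\|(\Gamma_iF_{\mathbf s})^*\big\|^2. \tag{16}$$

Here $\Gamma=(sp_x+|\mathbf p|_\lambda^2/2,\ \sqrt\alpha\,p_y)$ has two components, which are summed in norms. The star, and a companion that we also need, are defined pointwise by

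$$f^*=\Big(\sum_\beta N^{2|\beta|}|\partial^\beta f|^2\Big)^{1/2},\qquad f^\sharp=\sum_\beta N^{|\beta|}|\partial^\beta f| .$$

The sums run over multi-indices with at most one derivative per particle. The Leibniz rule gives $(fg)^*\le f^\sharp g^*$ and $(fg)^\sharp\le f^\sharp g^\sharp$.

*Pair correlations.* Fix an integer $j_0\ge\max(3,1/(2\eta))$. Choose a real radial function $\varphi$ with $\varphi(0)=1$, whose derivatives of orders $1,\dots,j_0-1$ vanish at the origin, and whose Fourier transform is smooth and supported in the unit disc. For $a<b$ define

$$u(\mathbf r)=\frac1\Lambda\int_a^b\varphi(\mathbf r/t)\,\frac{dt}t,\qquad\Lambda=\ln\frac ba .$$

Then $\tilde u$ is supported in the disc of radius $1/a$. Using $r\partial_ru=[\varphi(r/a)-\varphi(r/b)]/\Lambda$, we have

$$\|\nabla u\|^2=\frac{2\pi}\Lambda+O(\Lambda^{-2}),\qquad\|u\|\lesssim\frac b\Lambda,\qquad\|\tilde u\|_1\lesssim1 .$$

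We now bend this logarithmic profile in momentum space:

$$G(\mathbf r)=\sqrt\alpha\int\tilde u(\xi,\sqrt\alpha\,q_y)\,e^{i[\xi+\omega(q_y)]x+iq_yy}\,\frac{d\xi\,dq_y}{(2\pi)^2}.$$

The two channels use different parameters.

- For equal valleys, $\omega=0$ and $a=a_1=N^2/\alpha$. Then $\Lambda_1=L_1/2+O(\ln N)$.
- For opposite valleys, $\omega=\sqrt{1-\lambda^2q_y^2}-1$ and $a=a_2=N^2\alpha^{-1/2-\eta}$. Then $\Lambda_2\ge(1/2-\eta)L_2+O(\ln N)$. This profile follows the ring.

In both cases the momenta of $G$ satisfy $q\lesssim\alpha^\eta/N^2$. The star therefore changes $L^2$ norms only by a factor $1+o(1)$, and $G^*\lesssim1$.

Write $\varrho^2=\xi^2+\alpha q_y^2$. For equal valleys, $q^2\le\varrho^2/\alpha\le\varrho/N^2$. For opposite valleys, the first component of $\Gamma$ has the symbol $\xi\sqrt{1-\lambda^2q_y^2}+\xi^2/2$. This is true both for the $+$ particle, with momentum $\mathbf q$, and for the $-$ particle, with momentum $-\mathbf q$.

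Thus $|\Gamma|^2\le(1+o(1))\varrho^2$ and $\sqrt\alpha\,q\lesssim\varrho$ in both channels. By Plancherel's theorem,

$$\|(\Gamma G)^*\|^2\le(1+o(1))\frac{2\pi\sqrt\alpha}\Lambda,\qquad\alpha\|(\nabla G)^*\|^2\lesssim\frac{\sqrt\alpha}\Lambda,\qquad\|G^*\|\lesssim\frac{\alpha^{1/4}b}\Lambda .$$

For $r\le3R_1$, expand the exponential in $G$ in powers of $(\xi,q_y)$. The terms of degrees $1,\dots,j_0-1$ integrate to zero. Hence $1-G$ and its derivatives up to fourth order are $O\big((\alpha^\eta/N^2)^{j_0}\big)=O(\sqrt\alpha\,N^{-6})$ there.

Let $0\le\theta_0\le1$ be smooth, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Let $\vartheta$ be a smooth radial function, equal to 1 for $r\le2R_1$ and to 0 for $r\ge3R_1$. Define

$$g=\theta\,G+\vartheta\,(1-G),\qquad\theta=\theta_0(2|\mathbf r|_\alpha/b).$$

Then $g=1$ for $r\le2R_1$, and $g=0$ for $|\mathbf r|_\alpha\ge b$. We have $\theta^\sharp\le1+o(1)$, $(\Gamma\theta)^\sharp\lesssim1/b$ and $(\nabla\theta)^\sharp\lesssim\sqrt\alpha\,\delta_0$. The estimates on $G$ then give

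$$\|(\Gamma g)^*\|^2\le\frac{2\pi\sqrt\alpha}\Lambda+o\Big(\frac{\sqrt\alpha}{L_1}\Big),\qquad\alpha\|(\nabla g)^*\|^2\lesssim\frac{\sqrt\alpha}{L_1},\qquad g^*\lesssim1. \tag{17}$$

Let $g_{ij}$ be the function $g$ of the channel $(s_i,s_j)$. For opposite valleys its argument is the position of the $+$ particle minus that of the $-$ particle. For equal valleys $g$ is even.

*The many-body function.* Let $w$ be a real, normalized, smooth profile, scaled to the cell and compactly supported in it, with $\int w^4\le(1+\eta)/|B|$. For a pair $\pi=\{i,j\}$ put $\theta_\pi=\theta_0(|\mathbf r_i-\mathbf r_j|_\alpha/b)$. Take

$$F_{\mathbf s}=Y\Big(1-\sum_{i<j}g_{ij}\Big),\qquad Y=W\prod_jw(\mathbf r_j),\qquad W=\prod_{\pi\ne\pi'}(1-\theta_\pi\theta_{\pi'}).$$

The factor $W$ ensures that at most one $g_{ij}$ is nonzero wherever $Y\ne0$. The state (15) is symmetric. It vanishes whenever two particles are within $2R_1$, so its interaction energy is zero.

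Each $x$ derivative of $W$ costs at most $CN^4/b=C\alpha\delta_0$, and each $y$ derivative costs at most $C\sqrt\alpha\,\delta_0$. The constant is uniform because each factor of $W$ receives a bounded number of derivatives. It follows that $W^\sharp\le(1+CN\delta_0)^N=1+o(1)$. Likewise, $\|w^\sharp\|^N=1+o(1)$ and $\|w^\sharp\|_4^4\le(1+\eta+o(1))/|B|$.

The Leibniz rule gives

$$\Gamma_iF_{\mathbf s}=(\Gamma_iY)\Big(1-\sum_{j<l}g_{jl}\Big)-\sum_{j\ne i}Y\,\Gamma_ig_{ij}-\sum_{j\ne i}\mathcal C_{ij},$$

where $\mathcal C_{ij}=(p_{ix}Y)(p_{ix}g_{ij})+\lambda^2(p_{iy}Y)(p_{iy}g_{ij})$ occurs only in the first component. We estimate the three terms in the norm of Eq. (16).

1. The first term is $\lesssim\|(\Gamma_iY)^\sharp\|$. Terms in which only $w$ is differentiated give $O(1/\ell)$. The others are supported where two distinct pairs have $|\mathbf r|_\alpha\le2b$. This set has weight $\lesssim N^4(b/\ell)^4$, so they give $\lesssim(N^4/b)N^2(b/\ell)^2=1/\ell$. The squares sum over $i$ to $O(N/\ell^2)$.

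2. In the second term the summands have disjoint supports. By Young's inequality, each has squared norm at most $(1+\eta+o(1))|B|^{-1}\|(\Gamma g)^*\|^2$.

3. In the third term, the derivative of $Y$ supplies a factor $\sqrt\alpha\,\delta_0$. By Eq. (17), this term is smaller than the bound on the second by a factor $O(\delta_0)$, apart from a replacement of $\Lambda$ by $L_1$, and is negligible.

Each pair is in equal valleys for half of the labels $\mathbf s$. Therefore

$$\langle\Psi,H\Psi\rangle\le(1+O(\eta)+o(1))\,\frac{N^2}{|B|}\,2\pi\sqrt\alpha\Big(\frac1{L_1}+\frac1{L_2}\Big).$$

The first term has been absorbed here, since its relative size is $L_1/N\to0$.

It remains to bound the norm. Where all pairs have $|\mathbf r|_\alpha>2b$, $\Psi$ is a product of the stripe orbitals

$$\phi=\tfrac12(1+S)\,w\,\frac{e^{ix}\zeta_++e^{-ix}\zeta_-}{\sqrt2}.$$

These satisfy $\|\phi\|=1+O(1/\ell')$ and $|\phi|^2\lesssim1/|B|$. Hence $\|\Psi\|^2\ge\|\phi\|^{2N}(1-CN^2b^2/\ell^2)=1-o(1)$. Letting $\eta\to0$ proves the upper bound in Eq. (4).

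**Weak anisotropy**

Here $\ell'$ is of order $\sqrt\ell$, and $\lambda^2\ge1/2$ for small $n$. Constants may depend on $C_0$ and $K$, but not on $A$.

*Upper bound.* Following Ref. [5], place one particle in each box $\ell\times\ell'/(2K)$. Use the orbital $\frac12(1+S)\,w\,e^{ix}\zeta_+$, with a smooth profile $w$ supported well inside the box. There is no interaction energy. The kinetic energy per particle is $\lesssim\ell^{-2}+\ell'^{-4}+\alpha\ell'^{-2}\lesssim\ell^{-2}$. Thus $\ell^2e\le C_1$.

*Proof of Eq. (10).* Decompose $\Psi=\Psi_0+\Psi'$ as before, and put

$$E=\big\langle\Psi,[H_B+A\ell^{-2}(\hat Q_1+\hat Q_2)]\Psi\big\rangle .$$

Then $\|\Psi'\|^2\le\ell^2E/A$ and $\|D_j\Psi'\|^2\le E$.

Let $m$ be a smooth function supported in $r<R_0/4$, with $\tilde m(\pm\mathbf e_x)=1$. Let $f$ be the $\zeta_+\otimes\zeta_+$ component of $e^{-i(x_1+x_2)}(m\otimes m)*\Psi'$. We have $S^2-1=(S+1)D$, and $(S+1)\,m*$ is bounded. Away from the boundary of the cell it follows that

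$$\|\Gamma_j^+f\|\lesssim\sqrt E,\qquad\Gamma_j^+=p_{jx}+\tfrac12|\mathbf p_j|_\lambda^2 .$$

In pair coordinates,

$$\Gamma_1^++\Gamma_2^+=P_x+\tfrac14|\mathbf P|_\lambda^2+|\mathbf q|_\lambda^2,\qquad\Gamma_1^+-\Gamma_2^+=2q_x+P_xq_x+\lambda^2P_yq_y. \tag{18}$$

Take a normalized smooth window $w(\mathbf Z)\ge0$, scaled to $B$ and supported in its central half. On the box $B_1=\{|x|\le\ell/4,\ |y|\le\ell'/4\}$ define

$$u_w(\mathbf r)=\int w(\mathbf Z)f(\mathbf Z,\mathbf r)\,d^2Z .$$

Moving $\mathbf P$ onto $w$ in the first identity of Eq. (18) gives

$$\|u_w\|\lesssim\ell\sqrt{E/A},\qquad\big\||\mathbf q|_\lambda^2u_w\big\|\lesssim\sqrt E .$$

An integration by parts with a cutoff (the Caccioppoli inequality) then gives, on the half-size box $B_2=B_1/2$,

$$\|\nabla u_w\|^2_{B_2}\lesssim\|u_w\|\,\big\||\mathbf q|_\lambda^2u_w\big\|+\frac{\|u_w\|^2}\ell\lesssim\ell E .$$

The same estimates hold for the windows $\ell\,\partial_xw$ and $\ell'\partial_yw$. The second identity of Eq. (18) therefore yields $\|\partial_xu_w\|_{B_2}\lesssim\sqrt E$.

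Multiply $u_w$ by a cutoff scaled to $B_2$ and equal to 1 at the origin. The resulting function $v$ obeys

$$\|\partial_xv\|^2+\big\||\mathbf q|_\lambda^2v\big\|^2+A\ell^{-2}\|v\|^2\lesssim E .$$

By the Cauchy–Schwarz inequality in momentum space,

$$|u_w(0)|^2\lesssim E\int\frac{d^2q}{q_x^2+\lambda^4q_y^4+A/\ell^2}\lesssim E\,\ell^{1/2}A^{-1/4}.$$

On the other hand, $\Psi'=\Psi-\Psi_0$. The contribution of $\Psi$ to $u_w(0)$ involves only separations inside the core, so it is $O(\langle V\rangle^{1/2})=O(\sqrt E)$. The contribution of $-\Psi_0$ is $-c_{++}|B|^{-1}\int w$, whose modulus is of order $|c_{++}||B|^{-1/2}$.

Since $|B|$ is of order $\ell^{3/2}$ and $A\le\ell^2$, we obtain $E\gtrsim A^{1/4}\ell^{-2}|c_{++}|^2$. The argument for $c_{--}$ is identical, and averaging the two bounds proves Eq. (10).
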